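\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\rr{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\vp{\varepsilon}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cI{{\mathcal I}}
\def\cF{{\mathcal F}}
\def\one{{\bf 1}}
\def\head#1{\bigskip\noindent{\bf #1}}

\title{Fast diffusion equations with homogeneous linear multiplicative noise: the $H$-theorem in weak and strong disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The large time behaviour of nonnegative integrable solutions to
$$dX-\Delta X^m\,dt=X\,dW\ \mbox{ in }(0,\infty)\times\rr^d,\qquad (d-2)^+/d<m<1,$$
is determined for a spatially homogeneous Wiener process $W$ with covariance $Q\ge0$. An integral test, insensitive to the amplitude of the noise, separates two regimes. If $d\ge2$ and $\int Q(\xi)|\xi|^{2-d(2-m)}d\xi<\infty$, every nonzero solution is almost surely asymptotic to a Barenblatt solution with a positive random mass. Otherwise the mass tends to zero. For power law correlations in the second regime we find the exact exponents of decay and spreading. We also prove that solutions with rapidly decaying data forget these data and, after rescaling, converge in law to a universal random profile. For $d=1$ and short range noise, the spreading is ballistic and the mass decays like $t^{-m/(1-m)}$.
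\end{abstract}

\section{Introduction}

This work is about the behaviour as $t\to\infty$ of the solutions to the It\^o equation
\begin{equation}\label{eq}
\begin{array}{l}
dX-\Delta X^m\,dt=X\,dW\ \mbox{ in }(0,\infty)\times\rr^d,\\[1mm]
X(0)=x\in L^1(\rr^d),\quad x\ge0,\quad d\ge1 .
\end{array}
\end{equation}
The noise is spatially homogeneous, that is,
$$W=\sum_{j\ge1}e_j\beta_j,\qquad \sum_{j\ge1}e_j(\xi)e_j(\xi')=Q(\xi-\xi'),$$
where the $\beta_j$ are independent Brownian motions on a stochastic basis $(\Omega,\cF,(\cF_t),\PP)$ satisfying the usual conditions. Let $p_t$ be the kernel of $P_t=e^{t\Delta}$. The strength of the noise at length $r$ is measured by
$$q(r)=\int_{\rr^d}p_{r^2}(\xi)Q(\xi)\,d\xi,\qquad q(0)=Q(0).$$
Our standing hypotheses are the following.
{\it\begin{itemize}
\item[\rm(i)] $0<m<1$ and $\kappa:=2-d(1-m)>0$.
\item[\rm(ii)] $Q\in C^\infty(\rr^d)$, $Q(0)>0$, and $0\le Q(\xi)\le c_0\,q(|\xi|)$ on $\rr^d$ for some constant $c_0$.
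\end{itemize}}
\noindent In the second half of the paper we add
{\it\begin{itemize}
\item[\rm(iii)] There are $a\in(0,\kappa)$ and $c_1\ge1$ such that $q(r)\le c_1r^{-a}$ for $r>0$ and $q(r)\ge c_1^{-1}r^{-a}$ for $r\ge1$.
\end{itemize}}
\noindent Condition (i) is the range in which deterministic fast diffusion conserves mass, apart from the endpoint $\kappa=0$. The upper bound in (ii) holds if $Q$ is radially nonincreasing, or if $0\le Q\le C(1+|\xi|)^{-d}$. A model case is $Q=\lambda(1+|\xi|^2)^{-b/2}$ with arbitrary $\lambda,b>0$.

In the variables $s=\log t$, $Y=t^{d/\kappa}X(t,t^{1/\kappa}\xi)$, the left side of \eqref{eq} becomes $dY-\kappa^{-1}{\rm div}(\xi Y)ds-\Delta Y^mds$. This is the nonlinear Fokker--Planck operator of Plastino and Plastino \cite{PP}. Its equilibria are the profiles $U_A(1)$ of the Barenblatt solutions
$$U_A(t,\xi)=t^{-d/\kappa}\Big(b_A+\frac{1-m}{2m\kappa}\,t^{-2/\kappa}|\xi|^2\Big)^{-1/(1-m)},\qquad \int_{\rr^d}U_A(t)\,d\xi=A .$$
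Without noise, every solution of mass $A$ is asymptotic to $U_A$ (see \cite{FK,V}). This is the $H$-theorem for fast diffusion. Barbu and R\"ockner \cite{BR} constructed solutions of nonlinear Fokker--Planck equations with noise $X\,dW$, and singled out the stochastic counterpart of the $H$-theorem as a central problem. We answer this question for equation \eqref{eq}.

The mass $M(t)=\int X(t)d\xi$ is a nonnegative martingale, so it has a limit $M_\infty$. As for directed polymers, we speak of {\it weak disorder} if $M_\infty>0$ and of {\it strong disorder} if $M_\infty=0$. We prove that the alternative is decided by
\begin{equation}\label{test}
\cI=\int_0^\infty q(r)\,r^{\kappa-1}dr .
\end{equation}
By Fubini's theorem, $\cI=\infty$ if $d=1$, and $\cI=c\int Q(\xi)|\xi|^{\kappa-d}d\xi$ if $d\ge2$. When $\cI<\infty$, the classical $H$-theorem holds almost surely, with the random mass $M_\infty>0$ (Theorem \ref{weak}). When (iii) holds, it is replaced by an $H$-theorem of a different kind (Theorem \ref{strong}). The solution then lives on the scale $t^{1/a}\gg t^{1/\kappa}$, its mass is of order $t^{-\nu}$ with
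\begin{equation}\label{nu}
\nu=\frac{\kappa-a}{a(1-m)},
\end{equation}
and the limit profile is random. It does not depend on the initial datum, not even on its mass.

The exponents have a simple explanation. A mass $A$ spread over a length $R$ diffuses in time $A^{1-m}R^\kappa$, while the noise changes it by a factor of order one in time $1/q(R)$. Loss of mass therefore accelerates the diffusion, and in strong disorder the solution keeps the two times comparable.

The main difficulty is that the rescaled noise has unbounded pointwise variance. Hence the transformation $X=e^Wy$ of \cite{BR} gives no information at large scales. We use instead a regularity estimate which involves only a negative norm of the noise. It comes from a maximum principle for the time integral of $X^m$. For the loss of memory we show that a large solution eventually falls below a {\it time shifted} small one. The shift is needed because the tails of the solutions are almost deterministic.

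Well-posedness for equations of this type is studied in \cite{BDR,BR,BRR,FG}. The known large time results for space dependent linear noise concern mainly bounded domains, where one has finite time extinction \cite{BDR,G2} and, for $m>1$, random attractors \cite{G1}. On $\rr^d$, the closest work that we know is due to Lototsky \cite{Lo}. It treats $m>1$ and noise that is constant in space, for which a time change removes the noise. For recent deterministic $H$-theorems see \cite{BR2}. Part (a) of Theorem \ref{strong} is a stochastic version of the global Harnack principle of \cite{BV}.

For $m=1$, \eqref{eq} is the equation of the Brownian directed polymer \cite{C,La,MSZ,CRW}. There, short range noise gives strong disorder for $d\le2$, and a transition in the amplitude for $d\ge3$. For $m<1$ this transition disappears, dimension two becomes weakly disordered, and the strong disorder exponents can be computed in every dimension.

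Several tools are borrowed. The local mass estimate is that of Herrero and Pierre \cite{HP}. Fractional moments are a standard device in strong disorder (see, e.g., \cite{CCKK}). Subtracting a stochastic convolution from a quasilinear equation is used in \cite{DMH}, and the iteration in Lemma \ref{smooth} is a doubling argument as in \cite{PQS}. The derivation of synchronization from an exchange of order follows the ideas of \cite{BS,FGS}.

We do not treat the decaying drift, the finite dimensional noise or the general nonlinearity of \cite{BR}. If $\cI=\infty$ and (iii) fails, we prove only that $M_\infty=0$.

\section{Notation and the main results}

We write $|\cdot|_p$ for the norm of $L^p=L^p(\rr^d)$, $L^1_+$ for the nonnegative cone of $L^1$, and $(f,g)=\int fg\,d\xi$. The space of continuous functions vanishing at infinity is $C_0$, and $\|\cdot\|_{C^\gamma}$ is the full H\"older norm. Balls are denoted by $B_R(\xi)$, with $B_R=B_R(0)$, and $\langle\cN\rangle$ is the quadratic variation of $\cN$. Dyadic numbers are elements of $2^{\mathbb Z}$. Constants $c,C>0$ depend only on $d,m,c_0$, and on $a,c_1$ when these occur. Further dependence is shown by subscripts. We set
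$$R_A(t)=(A^{m-1}t)^{1/\kappa}.$$

Let $S(t)$ be the semigroup of $\partial_tv=\Delta v^m$ on $L^1_+$. Under (i) it has the following classical properties \cite{HP,V}.
\begin{itemize}
\item[(S1)] $S(t)$ preserves order and mass and does not increase $|\cdot|_\infty$. If $0<|x|_1\le A$, then $v=S(t)x$ is smooth and positive for $t>0$, with $v\le CAR_A(t)^{-d}$ and $|\partial_tv|\le Cv/t$.
\item[(S2)] If $x_k\to A\delta_0$ narrowly, then $S(t)x_k\to U_A(t)$ in $L^\infty$, locally uniformly in $t>0$.
\end{itemize}
If $x\le1$, then (S1) gives $|\Delta v^m|\le C/t$, and hence $|\nabla v|\le Ct^{-1/2}$. Property (S2) follows from the resulting compactness and from uniqueness for measure data \cite{DK,Pi}.

A {\it strong solution} to \eqref{eq} is an adapted process $X$ with paths in $C([0,\infty);L^1_+)$ such that, a.s., $X\in L^\infty_{\rm loc}$ and $\nabla X^m\in L^2_{\rm loc}$ on $(0,\infty)\times\rr^d$, and
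\begin{equation}\label{weakform}
(X(t),\phi)=(x,\phi)+\int_0^t(X^m,\Delta\phi)\,ds+\sum_j\int_0^t(Xe_j,\phi)\,d\beta_j
\end{equation}
for all $t\ge0$ and $\phi\in C_c^\infty(\rr^d)$. The following preparatory result is proved in the Appendix.

\begin{theorem}\label{wp}
Assume {\rm(i), (ii)}. For each $x\in L^1_+$ there is a unique strong solution $X=X(\cdot,x)$. It is a Markov process whose law depends only on $x$ and $Q$. It is nondecreasing in $x$, and
\begin{equation}\label{contr}
\PP\Big(\sup_{t\ge0}|X(t,x)-X(t,\bar x)|_1>\vp\Big)\le C\vp^{-1}|x-\bar x|_1 .
\end{equation}
If $x$ is bounded, then $X$ is locally bounded up to $t=0$. If $W$ is replaced by $W-\int_0^\cdot V\,ds$, where $V=\one_{[s_1,s_2]}(t)\,Q*\phi$ and $\phi\in L^1_+$, the new solution $X^V$ satisfies $X^V\le X$.
\end{theorem}

Our main results are the next two theorems.

\begin{theorem}\label{weak}
Assume {\rm(i), (ii)} and let $0\ne x\in L^1_+$.
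\begin{itemize}
\item[\rm(a)] If $\cI<\infty$, then, almost surely, $M_\infty>0$ and
$$\lim_{t\to\infty}\Big(|X(t)-U_{M_\infty}(t)|_1+t^{d/\kappa}|X(t)-U_{M_\infty}(t)|_\infty\Big)=0 .$$
\item[\rm(b)] If $\cI=\infty$, then $M_\infty=0$ almost surely.
\end{itemize}
\end{theorem}

Under (iii), with $\nu$ as in \eqref{nu}, we put
$$\Gamma(\xi)=(1+|\xi|)^{-2/(1-m)},\qquad \cR_ty(\xi)=t^{\nu+d/a}y(t^{1/a}\xi),\qquad Q_t(\xi)=t\,Q(t^{1/a}\xi).$$
Note that $\Gamma\in L^1$ and $|\cR_ty|_1=t^\nu|y|_1$.

\begin{theorem}\label{strong}
Assume {\rm(i)--(iii)}. Let $x,\bar x\in L^1_+$ be nonzero and bounded by a multiple of $\Gamma$.
\begin{itemize}
\item[\rm(a)] For each $\vp>0$ there is $\Lambda$, independent of $x$, such that
$$\PP\big(\Lambda^{-1}\Gamma\le\cR_tX(t,x)\le\Lambda\Gamma\big)\ge1-\vp\quad\mbox{for all large }t .$$
Moreover, $\log M(t)/\log t\to-\nu$ almost surely.
\item[\rm(b)] $\cR_t\big(X(t,x)-X(t,\bar x)\big)\to0$ in $L^1\cap L^\infty$, in probability.
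\item[\rm(c)] If $Q_t\to Q_\infty$ in $\mathcal D'(\rr^d)$ as $t\to\infty$, then $\cR_tX(t,x)$ converges in law in $L^1\cap C_0$ to a random function $Z$. The law of $Z$ depends only on $m$ and $Q_\infty$. Almost surely, $Z/\Gamma$ is bounded above and away from zero. The mass $|Z|_1$ is not a.s.\ constant.
\end{itemize}
\end{theorem}

For example, let $d\ge2$ and $Q=\lambda(1+|\xi|^2)^{-b/2}$. Weak disorder holds if and only if $b>\kappa$, whatever $\lambda$ is. For $b<\kappa$, Theorem \ref{strong} applies with $a=b$ and $Q_\infty=\lambda|\xi|^{-b}$. If $d=1$ and $Q$ is integrable, it applies for every $m\in(0,1)$, with $a=1$ and $Q_\infty=|Q|_1\delta_0$. In that case
$$t^{1/(1-m)}X(t,t\,\cdot)\to Z\quad\mbox{in law},$$
and the law of $Z$ depends on the noise only through $|Q|_1$.

\section{Proof of Theorem \ref{weak}}

If $T=K^{1-m}R^2$, then
\begin{equation}\label{scal}
\widetilde X(t,\xi)=K^{-1}X(t_0+Tt,\xi_0+R\xi)
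\end{equation}
solves \eqref{eq} with covariance $TQ(R\,\cdot)$. Thus $q$ is replaced by $Tq(R\,\cdot)$, and $c_0$ is unchanged.

By Bochner's theorem, $q$ is nonincreasing and $|P_tQ|_\infty=q(\sqrt t)$. For $f\ge0$ and $R>0$ we have
\begin{gather}
|Q*f|_\infty\le Cq(R)\big(R^d|f|_\infty+|f|_1\big),\label{Qup}\\
Q*p_{R^2}\ge cq(R)\ \mbox{ on }B_R,\qquad (f,Q*f)\ge cq(R)\Big(\int_{B_R(\xi)}f\Big)^2.\label{Qlow}
\end{gather}
For \eqref{Qup}, use $\int_{B_R}Q\le CR^dq(R)$ and $Q\le c_0q(R)$ off $B_R$. The first part of \eqref{Qlow} holds because $p_{R^2}(\xi-\cdot)\ge cp_{R^2/2}$ for $|\xi|\le R$. For the second, take $\xi=0$ and $g=f\one_{B_R}$, and use $(g,Q*p_{R^2})^2\le(g,Q*g)\,q(\sqrt2R)$.

Fix $\sigma=(\kappa+2)/2\in(\kappa,2)$ and put $\bar q(R)=\sigma\int_0^1q(Rr)r^{\sigma-1}dr$. This function is nonincreasing, and
\begin{equation}\label{qbar}
q(Rr)\le r^{-\sigma}\bar q(R)\ \ (0<r\le1),\qquad\int_0^\infty\bar q(R)R^{\kappa-1}dR=C\,\cI .
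\end{equation}

Choose a smooth $\psi$ with $\one_{B_1}\le\psi\le\one_{B_2}$ and $|\Delta\psi|\le C\min(\psi,1-\psi)^m$, and let $\psi_R=\psi(\cdot/R)$. By H\"older's inequality,
\begin{equation}\label{cut}
(f^m,|\Delta\phi|)\le CR^{-\kappa}(f,\phi)^m\quad\mbox{for }f\ge0,\ \phi\in\{\psi_R,1-\psi_R\}.
\end{equation}
We write $M_\phi=(X,\phi)$, and $\cN_\phi$ for the stochastic integral in \eqref{weakform}. Since $Q\ge0$, we have $d\langle\cN_\phi\rangle\le M_\phi|Q*(\phi X)|_\infty dt$. We shall often use the inequality
\begin{equation}\label{mart}
\PP\Big(\sup_{t\le\tau}|\cN(t)|\ge\lambda\Big)\le b\lambda^{-2}+\PP\big(\langle\cN\rangle_\tau>b\big),
\end{equation}
valid for continuous local martingales starting at $0$.

\begin{lemma}\label{mass}
$M$ is a martingale with $d\langle M\rangle=(X,Q*X)dt$. For $\phi$ as in \eqref{cut},
\begin{equation}\label{drift}
|M_\phi(t)-M_\phi(0)-\cN_\phi(t)|\le CR^{-\kappa}\int_0^tM_\phi^m\,ds .
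\end{equation}
For all stopping times $\tau\le T$,
\begin{equation}\label{HP}
\EE M_\phi(\tau)\le C\big(M_\phi(0)+(TR^{-\kappa})^{1/(1-m)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $R\to\infty$ in \eqref{weakform} with $\phi=\psi_R$. By \eqref{cut}, $M$ is a local martingale. It is a martingale because $(X,Q*X)\le Q(0)M^2$. Now \eqref{drift} follows from \eqref{cut}. If $A^{1-m}=TR^{-\kappa}$, then $R^{-\kappa}M_\phi^m\le(M_\phi+A)/T$. Hence $e^{-Ct/T}(M_\phi+A)$ is a nonnegative supermartingale, which gives \eqref{HP}.
\end{proof}

The regularity theory rests on the following deterministic lemma.

\begin{lemma}\label{det}
For $\alpha\in(0,1)$ there are $\gamma\in(0,1)$ and $C$ with the following property. Let $s\in(0,1]$, let $\cO$ be $B_2$ or $\rr^d$, and let $u\in C([0,s];L^1(\cO))$ satisfy $0\le u\le1$ and
\begin{equation}\label{pert}
\partial_t(u-z)=\Delta(u^m-z)\ \mbox{ in }\mathcal D',\qquad\|z\|_{C^\alpha([0,s]\times\cO)}\le\zeta\le1 .
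\end{equation}
\begin{itemize}
\item[\rm(a)] If $s\ge1/2$, then $\|u(s)\|_{C^\gamma(B_1)}\le C$.
\item[\rm(b)] If $\cO=\rr^d$, then $|u(s)-S(s)u(0)|_\infty\le C\zeta^{m\gamma/3}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<h\le s$ put $t_0=s-h$, $v(t)=S(t-t_0)(u(t_0)\one_\cO)$ and $w(t)=\int_{t_0}^t(u^m-v^m-z)\,dt'$. Then
\begin{equation}\label{pot}
u(t)-v(t)=z(t)-z(t_0)+\Delta w(t).
\end{equation}
Suppose that $h\le\rho^2$ and that $|z|\le\zeta'\le1$ on a cylinder $[t_0,s]\times\overline{B_\rho(\xi_0)}$ contained in $[0,s]\times\cO$. We claim that
\begin{equation}\label{wbound}
|w(s,\xi)|\le Ch\big((\zeta'+h\rho^{-2})^m+|\xi-\xi_0|^2\rho^{-2}\big)\quad\mbox{on }B_\rho(\xi_0).
\end{equation}
Indeed, by \eqref{pot} and the subadditivity of $r^m$, we have $\partial_t(\pm w)\le F(\pm\Delta w)$, where $F(r)=(r^++2\zeta')^m+\zeta'$. Let
$$\Psi=2h|\xi-\xi_0|^2\rho^{-2}+(t-t_0)F(4dh\rho^{-2}),\qquad g=\pm w-\Psi .$$
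Since $|w|\le2h$, we have $g\le0$ on the parabolic boundary. Moreover, $\partial_tg\le\ell(\Delta g)^+$, where $\ell$ is the Lipschitz constant of $F$ on $[4dh\rho^{-2},\infty)$. The functions $\partial_tg$ and $\Delta g$ are bounded, so $g\in W^{1,2}_p$ for all finite $p$, and
$$\partial_tg-(\ell\one_{\{\Delta g>0\}}+\vp)\Delta g\le\vp|\Delta g|_\infty .$$
The weak maximum principle holds for $W^{1,2}_{d+1}$ subsolutions of uniformly parabolic equations with bounded measurable coefficients \cite[Chapter VII]{Li}. It gives $g\le\vp h|\Delta g|_\infty$. Letting $\vp\to0$ proves \eqref{wbound}.

(a) Let $\xi_0\in B_1$, let $h$ be small and take $\rho=h^{1/4}$. Subtracting a constant from $z$, we may take $\zeta'=Ch^{\alpha/4}$. Then $|w(s)|\le Ch^{1+b}$ on $B_{\sqrt h}(\xi_0)$, where $b=\alpha m/4$. Let $\phi\in C_c^\infty(B_1)$ have mean zero, and put $r=h^{1/2+b/3}$. By \eqref{pot} and $|\nabla v(s)|\le Ch^{-1/2}$,
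$$\Big|\int u(s,\xi_0+r\xi)\phi(\xi)\,d\xi\Big|\le C_\phi\big(rh^{-1/2}+h^{\alpha/4}+h^{1+b}r^{-2}\big)\le C_\phi r^\gamma,$$
with $\gamma=2b/(3+2b)$. Thus the mollifications $u_r$ of $u(s)$ satisfy $|u_r-u_{r/2}|+r|\nabla u_r|\le Cr^\gamma$ on $B_1$. Summing over dyadic $r$ gives (a).

(b) Parabolic rescaling to $s=1$ does not increase the norm of $z$. Take $h=1$ and let $\rho\to\infty$ in \eqref{wbound}, so that $|w(1)|\le C\zeta^m$. By (a), $u(1)$ and $v(1)$ are bounded in $C^\gamma(\rr^d)$. Mollifying \eqref{pot} at scale $r$ gives $|u(1)-v(1)|\le C(r^\gamma+\zeta+r^{-2}\zeta^m)$. Choose $r=\zeta^{m/3}$.
\end{proof}

From now on $\alpha=(2-\sigma)/16$, and $\gamma$ is the corresponding exponent.

\begin{lemma}\label{conv}
Let $f$ be predictable with $0\le f\le1$, and let $z(t)=\int_0^tP_{t-s}(f(s)\,dW(s))$. For all sufficiently large $n$,
$$\EE\|z\|_{C^\alpha([0,1]\times\rr^d)}^{2n}\le C_n\,\bar q(1)^n\,\EE\int_0^1|f(s)|_1ds .$$
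\end{lemma}

\begin{proof}
We use the factorization method \cite{DZ}. With $\delta=2\alpha$,
$$z(t)=c\int_0^t(t-s)^{\delta-1}P_{t-s}\tilde z(s)\,ds,\qquad\tilde z(t)=\int_0^t(t-s)^{-\delta}P_{t-s}(f\,dW).$$
The map $\tilde z\mapsto z$ is bounded from $L^{2n}((0,1)\times\rr^d)$ to $C^\alpha$ if $\alpha<\delta-(d+2)/(4n)$. Since $Q\ge0$ and $f\le1$,
$$\sum_j|P_t(fe_j)|^2\le|P_tQ|_\infty P_tf\le\bar q(1)\,t^{-\sigma/2}P_tf .$$
As $2\delta+\sigma/2<1$ and $P_tf\le1$, the Burkholder--Davis--Gundy inequality yields
$$\EE|\tilde z(t,\xi)|^{2n}\le C_n\bar q(1)^n\,\EE\int_0^t(t-s)^{-2\delta-\sigma/2}P_{t-s}f(s)(\xi)\,ds .$$
It remains to integrate in $(t,\xi)$.
\end{proof}

The two lemmas are combined as follows. Let $f=(X\wedge1)\one_\cO$. On the event that $X\le1$ on $[0,s]\times\cO$, the stochastic integrals of $X$ and of $f$ against a test function supported in $\cO$ agree up to time $s$, since their difference has zero quadratic variation there. Hence $u=X$ satisfies the equation in \eqref{pert} on this event.

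Now apply this to countably many rescalings \eqref{scal} with $K$ large. On a sufficiently small subcylinder, after parabolic rescaling and subtraction of a constant, $z$ has norm at most $1$. So a strong solution is H\"older continuous in $\xi$, locally uniformly. It is therefore continuous on $(0,\infty)\times\rr^d$.

\begin{lemma}\label{smooth}
Suppose that $q(r)\le\eta r^{-a}$ for all $r>0$, where $0\le a<\kappa$. Let $A,T>0$ and $n\ge1$, let $\cO$ be a ball or $\rr^d$, and put $\tau=T\wedge\inf\{t:\int_\cO X(t)>A\}$. Outside an event of probability at most $C_n\big(\eta TR_A(T)^{-a}\big)^n$,
\begin{equation}\label{sm}
X(t,\xi)\le CA\min\{R_A(t),{\rm dist}(\xi,\cO^c)\}^{-d},\qquad0<t\le\tau,\ \xi\in\cO .
\end{equation}
If $\cO=\rr^d$, then also $|X(t,\xi)-X(t,\xi')|\le CAR_A(t)^{-d-\gamma}|\xi-\xi'|^\gamma$ for these $t$. The initial datum may be $\cF_0$-measurable.
\end{lemma}

Note that the hypothesis always holds with $a=0$ and $\eta=Q(0)$.

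\begin{proof}
By \eqref{scal} we may assume $A=T=1$. We may also assume that $\eta\le1$ and that $n$ is large. With $\Lambda\ge1$ to be fixed, put
$$r_j=2^{-j},\qquad K_j=\Lambda r_j^{-d},\qquad h_j=K_j^{1-m}r_j^2=\Lambda^{1-m}r_j^\kappa,\qquad j\ge0 .$$
Consider the cylinders $[t_0,t_0+h_j]\times B_{2r_j}(\xi_0)$ with $t_0\in[0,1]\cap\frac12h_j\mathbb Z$, $\xi_0\in d^{-1}r_j\mathbb Z^d$ and $B_{2r_j}(\xi_0)\subset\cO$. Rescale each of them to $[0,1]\times B_2$ by \eqref{scal}, with $K=K_j$. Let $z$ be the stochastic convolution with integrand
$$f=(\widetilde X\wedge1)\one_{B_2}\one_{\{t_0+h_jt<\tau\}}.$$
Call the cylinder bad if $\|z\|_{C^\alpha}>1$. For fixed $j$ and $t_0$, the sum of $|f(t)|_1$ over $\xi_0$ is at most $C/(K_jr_j^d)\le C$. By Lemma \ref{conv}, the probability that some cylinder is bad is at most
$$C_n\sum_{j\ge0}(1+h_j^{-1})(\eta h_jr_j^{-a})^n\le C_{n,\Lambda}\,\eta^n,$$
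provided that $n(\kappa-a)>\kappa$. Assume that no cylinder is bad.

Suppose that $h_j\le t\le\tau$, that $B_{3r_j}(\xi)\subset\cO$, and that $X\le K_j$ on $[t-h_j,t]\times B_{3r_j}(\xi)$. Choose a cylinder with $t-t_0\in[h_j/2,h_j]$ and $|\xi-\xi_0|\le r_j/2$. By Lemma \ref{det}(a), the rescaled function $\widetilde X$ at the time corresponding to $t$ has $C^\gamma(B_1)$ norm at most $C$. Its integral over $B_1$ is at most $1/\Lambda$. Hence it is at most $C\Lambda^{-\gamma/(d+\gamma)}$ on $B_1$. We fix $\Lambda$ so that this is at most $2^{-d}$. Then $X(t,\xi)\le K_{j-1}$.

Now let $2\sum_{i\ge j}h_i\le t\le\tau$ and ${\rm dist}(\xi,\cO^c)\ge12r_j$. If $X(t,\xi)>K_{j-1}$, the preceding paragraph gives a point of $[t-h_j,t]\times B_{3r_j}(\xi)$ at which $X>K_j$. Repeating this with $j+1,j+2,\dots$, we find that $X$ is unbounded on $[t/2,t]\times B_{6r_j}(\xi)$. This is impossible. Hence $X(t,\xi)\le K_{j-1}$, and the least admissible $j$ gives \eqref{sm}.

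If $\cO=\rr^d$, then \eqref{sm} allows us to choose $j$ with $r_j$ comparable to $t^{1/\kappa}$, $h_j\le t/2$ and $X\le K_j$ on $[t/2,t]\times\rr^d$. Lemma \ref{det}(a) then gives the H\"older bound.
\end{proof}

\begin{corollary}\label{tight}
Let $q$ be as in Lemma {\rm\ref{smooth}} and let $0<t_0<t_1$. Then $\sup_{t_0\le t\le t_1}\|X(t)\|_{C^\gamma(\rr^d)}$ is bounded in probability, uniformly over all $Q$ and $x$ with given $a$, $\eta$ and a given bound on $|x|_1$. In particular, $X\in C((0,\infty);C_0)$ almost surely.
\end{corollary}

\begin{proof}
We have $\PP(\sup M>A)\le|x|_1/A$. For fixed $A$ and small $T$, apply Lemma \ref{smooth} on the intervals $[kT/2,kT/2+T]$ which meet $[0,t_1]$. The exceptional events have total probability $O(T^{n(1-a/\kappa)-1})$, which tends to $0$ with $T$ if $n$ is large. The last assertion follows by interpolation with the continuity in $L^1$.
\end{proof}

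\begin{lemma}\label{step}
Let $t_0,A,K,R>0$, $T=K^{1-m}R^2$, $n\ge1$ and $0<\vp<1/2$. The probability that $|X(t_0)|_\infty\le K/2$, $M(t_0)\le A$ and
$$\sup_{0\le t\le T}|X(t_0+t)-S(t)X(t_0)|_\infty>\vp K$$
is at most $C_{n,\vp}(T\bar q(R))^n(1+AK^{-1}R^{-d})$. This also holds for $t_0=0$ if $X\in C([0,\infty);C_0)$.
\end{lemma}

\begin{proof}
By \eqref{scal} we may assume $K=R=T=1$ and shift $t_0$ to $0$. We may also assume that $\bar q(1)\le1$ and that $n$ is large. Let $f$ be $X\wedge1$ multiplied by the indicator of $\{M(0)\le A\}$. Choose $\zeta$ so that the bound in Lemma \ref{det}(b) is at most $\vp$. By Lemma \ref{conv}, $\|z\|_{C^\alpha}\le\zeta$ outside an event of the stated probability. If this inequality holds, then $|X(t)-S(t)X(0)|_\infty\le\vp$ as long as $|X|_\infty\le1$. Thus $|X(t)|_\infty\le\frac12+\vp$ at such times. By continuity, the level $1$ is not reached on $[0,1]$.
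\end{proof}

Let $\tau_A=\inf\{t:M(t)>A\}$. Let $c_*$ be at least as large as the constant in the sup bound of (S1) and the constant in \eqref{sm} for $a=0$.

\begin{lemma}\label{iter}
Let $A,t_0,T_0>0$. Outside an event of probability at most $C\int_{T_0/2}^\infty\bar q(cR_A(t))\,dt$, the inequality $|X(t_0)|_\infty\le c_*AR_A(T_0)^{-d}$ implies
$$|X(t_0+t)|_\infty\le CAR_A(T_0+t)^{-d}\quad\mbox{for }0\le t\le\tau_A-t_0 .$$
\end{lemma}

\begin{proof}
Put $T_j=2^jT_0$, $s_j=t_0+T_j-T_0$ and $k_j=c_*AR_A(T_j)^{-d}$. Suppose that $s_j\le\tau_A$ and $|X(s_j)|_\infty\le2k_{j-1}$. Apply Lemma \ref{step} at time $s_j$, with $T=T_j$, $K=4k_{j-1}$ and $\vp K=k_j$. Here $\vp$ is a fixed constant and $R=cR_A(T_j)$. Outside an event of probability $CT_j\bar q(cR_A(T_j))$, we obtain $|X|_\infty\le K$ on $[s_j,s_{j+1}]$ and, by (S1), $|X(s_{j+1})|_\infty\le2k_j$. The lemma follows by induction on $j\ge0$.
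\end{proof}

\head{Proof of (a): survival.} Let $\cI<\infty$. By \eqref{qbar},
$$\int_0^\infty\bar q(cR_A(t))\,dt=CA^{1-m}\cI .$$
Suppose that $|x|_1=A/2$. Use Lemma \ref{smooth} with $a=0$ on $(0,T_0]$, then Lemma \ref{iter} with $t_0=T_0$, and let $T_0\to0$. Outside an event of probability $CA^{1-m}\cI$, we get $|X(t)|_\infty\le CAR_A(t)^{-d}$ for $0<t\le\tau_A$. Then \eqref{Qup} gives
$$\langle M\rangle_{\tau_A}\le CA^2\int_0^\infty q(R_A(t))\,dt=CA^{3-m}\cI .$$
By \eqref{mart}, with probability at least $1-CA^{1-m}\cI$ we have $|M-A/2|<A/4$ up to time $\tau_A$. In that case $\tau_A=\infty$ and $M_\infty\ge A/4$. For arbitrary $x\ne0$, compare $X(\cdot,x)$ with $X(\cdot,\vp x)$ and let $\vp\to0$. This proves that $M_\infty>0$ a.s.

\head{Proof of (a): decay.} Since $M$ converges, $\int_0^\infty(X,Q*X)dt<\infty$ a.s. By \eqref{Qlow}, there are deterministic times $t_k\to\infty$ such that $\sup_\xi\int_{B_1(\xi)}X(t_k)\to0$ in probability. By the Markov property at time $t_k-1$ and Corollary \ref{tight}, the norms $\|X(t_k)\|_{C^\gamma}$ are bounded in probability. Hence $|X(t_k)|_\infty\to0$ in probability. In Lemma \ref{iter}, choose first $A$ large, then $T_0$ large, and finally $t_0=t_k$ with $k$ large. Together with Corollary \ref{tight}, this yields
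\begin{equation}\label{decay}
\sup_{t\ge1}t^{d/\kappa}|X(t)|_\infty<\infty\quad\mbox{a.s.}
\end{equation}

\head{Proof of (a): convergence.} We first show that, a.s., for all $\theta\in(0,1]$,
\begin{equation}\label{tail}
\limsup_{R\to\infty,\ R\ {\rm dyadic}}\ \sup_{t\le\theta R^\kappa}\int_{|\xi|>2R}X(t)\,d\xi\le C\theta\sup_{t\ge0}M(t)^m .
\end{equation}
By \eqref{contr}, it suffices to consider $x$ with compact support. Let $\tau$ be the first time at which $|Q*X(t)|_\infty>Nq(t^{1/\kappa})$. By \eqref{Qup} and \eqref{decay}, $\PP(\tau<\infty)\to0$ as $N\to\infty$. For $\phi=1-\psi_R$ and $R$ large, \eqref{HP} gives
$$\EE\langle\cN_\phi\rangle_{\tau\wedge R^\kappa}\le CN\int_0^{R^\kappa}(tR^{-\kappa})^{1/(1-m)}q(t^{1/\kappa})\,dt .$$
The sum of the right sides over dyadic $R$ is at most $CN\cI$. So $\sup_{t\le R^\kappa}|\cN_\phi(t)|\to0$ a.s.\ along dyadic $R$, and \eqref{tail} follows from \eqref{drift}.

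Put $X_R(t,\xi)=R^dX(R^\kappa t,R\xi)$ and fix a dyadic $\theta<1$. Apply Lemma \ref{step} with $t_0=\theta R^\kappa$, $T=(2R)^\kappa$, $K=NR^{-d}$ and $A=N$. The exceptional probabilities are at most $C_{N,\vp}R^\kappa\bar q(c_NR)$. By \eqref{qbar}, they are summable over dyadic $R$. Since $N$ and $\vp$ are arbitrary, \eqref{decay} and the Borel--Cantelli lemma give
$$\sup_{1\le t\le2^\kappa}|X_R(t)-S(t-\theta)X_R(\theta)|_\infty\to0\quad\mbox{a.s.}$$
The mass of $X_R(\theta)$ tends to $M_\infty$. For dyadic $\rho$ with $\theta\le\rho^\kappa$, \eqref{tail} shows that the upper limit of its mass outside $B_{2\rho}$ is at most $C\theta\rho^{-\kappa}\sup M^m$. Hence $X_R(\theta)\to M_\infty\delta_0$ narrowly, as $R\to\infty$ and then $\theta\to0$. By (S2), $X_R\to U_{M_\infty}$ uniformly on $[1,2^\kappa]\times\rr^d$. This is the asserted convergence in $L^\infty$. Since the masses converge, Scheff\'e's lemma gives the convergence in $L^1$.

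\head{Proof of (b).} Put $F(t)=\EE M(t)^{1/2}$ and $O_R(t)=\int_{|\xi|>R}X(t)\,d\xi$. The mass stays positive because $d\langle M\rangle\le Q(0)M^2dt$. By It\^o's formula and \eqref{Qlow}, for a.e.\ $t$ and all $R$,
\begin{equation}\label{frac}
\begin{aligned}
F'&=-\tfrac18\,\EE\big[M^{-3/2}(X,Q*X)\big]\le-cq(R)\,\EE\big[M^{1/2}\one_{\{O_R\le M/2\}}\big]\\
&\le-cq(R)\big(F-(2\,\EE O_R)^{1/2}\big)^+ .
\end{aligned}
\end{equation}
Take $R=Lt^{1/\kappa}$. By \eqref{HP}, $\limsup_{t\to\infty}\EE O_R(t)\le CL^{-\kappa/(1-m)}$. If $\lim F>0$ and $L$ is large, then \eqref{frac} forces $\int^\infty q(Lt^{1/\kappa})dt<\infty$, that is, $\cI<\infty$. Therefore $\cI=\infty$ implies $F(t)\to0$, and so $M_\infty=0$ a.s. This completes the proof of Theorem \ref{weak}.\hfill$\square$

\section{The equation in strong disorder}

Here we prove Theorem \ref{strong}. Let $\cQ$ be the set of covariances satisfying (ii) and (iii) with fixed $a,c_0,c_1$. By \eqref{scal}, the process $s\mapsto\cR_tX(ts)$ solves \eqref{eq} with covariance $Q_t$. If $Q\in\cQ$ and $t\ge1$, then $Q_t\in\cQ$. {\it All estimates in this section are uniform over $\cQ$.} We begin with two bounds at unit scale.

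\begin{lemma}\label{unit}
Suppose that $q(r)\le\eta r^{-a}$ for all $r>0$.
\begin{itemize}
\item[\rm(a)] If $\int_{B_{16}}x\le1$, then $\PP(\sup_{B_1}X(1)>C)\le C\eta^{1/4}$.
\item[\rm(b)] If $\int_{B_1}x\ge1$, then $\PP(\inf_{[1/2,1]\times B_1}X<c)\le C\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $\eta\le1$.

(a) Let $A=\eta^{-1/4}$. By \eqref{HP} with $\phi=\psi_8$, we have $\int_{B_8}X\le A$ on $[0,1]$ outside an event of probability $C/A$. Since $R_A(t)\le1$ and $R_A(1)^{-a}\le A$, Lemma \ref{smooth} then gives $X(t)\le CAR_A(t)^{-d}$ on $B_4$ for $t\le1$, outside a further event of probability $C\eta A$. On the remaining event, \eqref{Qup} gives
$$\langle\cN_{\psi_2}\rangle_1\le CA^2\int_0^1q(R_A(t))\,dt\le C\eta A^3 .$$
By \eqref{mart}, $|\cN_{\psi_2}|\le1$ on $[0,1]$ outside an event of probability $C\eta^{1/4}$. Then \eqref{drift} and Gronwall's lemma bound $\int_{B_2}X$ on $[0,1]$ by a constant independent of $\eta$. Apply Lemma \ref{smooth} again, with this constant as $A$ and with $\cO=B_2$.

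(b) By comparison we may assume that $x$ is supported in $B_1$ and $|x|_1=1$. Use Lemma \ref{smooth} with $A=2$, $T=1$ and $\cO=\rr^d$. Outside its exceptional event, \eqref{Qup} bounds the quadratic variations of $M$ and $\cN_{\psi_1}$ up to time $\tau$ by $C\eta$. So, with probability at least $1-C\eta$, we have $|M-1|+|\cN_{\psi_1}|\le1/4$ up to time $\tau$, and thus $\tau=1$.

By \eqref{drift}, there is a constant $t_0\in(0,1/4)$ such that on this event $\int_{B_2}X(t_0)\ge1/2$ and $\|X(t_0)\|_{C^\gamma}\le C$. Hence $X(t_0)\ge c\one_{B_c(\xi_0)}$ for some $\xi_0\in B_2$. By the positivity in (S1), $S(t)X(t_0)\ge c$ on $B_1$ for $1/4\le t\le1$. Since $\bar q(R)\le C\eta R^{-a}$, Lemma \ref{step} concludes the proof.
\end{proof}

For $t,L>0$ define
$$\Gamma_{t,L}(\xi)=\Big(\frac t{\max\{Lt^{1/a},|\xi|\}^2}\Big)^{1/(1-m)} .$$
Then $\cR_t\Gamma_{t,L}=\max\{L,|\xi|\}^{-2/(1-m)}$, and
\begin{equation}\label{shift}
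\Gamma_{\theta t,\,L\theta^{-1/a}}=\theta^{1/(1-m)}\Gamma_{t,L}\qquad(\theta>0).
\end{equation}

\begin{lemma}\label{env}
There are constants $c_2,C_2>0$ with the following properties. If $x\le N\Gamma$, $L\ge1$ and $t\ge T_N$, where $T_N$ depends only on $N$, then
\begin{gather}
\EE M(t)^{1/2}\le Ct^{-\nu/2},\label{massup}\\
\PP\big(X(t)\le C_2\Gamma_{t,L}\mbox{ on }\{|\xi|\ge Lt^{1/a}\}\big)\ge1-CL^{-a/4}.\label{far}
\end{gather}
If $t,L>0$ and $L^{\kappa/(1-m)}t^\nu\int_{|\xi|<Lt^{1/a}}x\ge1$, then
\begin{equation}\label{low}
\PP\big(X(s)\ge c_2\Gamma_{t,L}\mbox{ for all }s\in[t/2,t]\big)\ge1-CL^{-a}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\int_{|\xi|>R}x\le CNR^{-\kappa/(1-m)}$. So \eqref{HP} gives
\begin{equation}\label{out}
\sup_{s\le t}\EE O_R(s)\le C(tR^{-\kappa})^{1/(1-m)}\quad\mbox{for }t\ge N^{1-m}.
\end{equation}
In \eqref{frac} take $R=\vp t^{1/a}$, where $\vp$ is a constant so small that $cq(R)\ge\nu/t$ whenever $R\ge1$. For large $t$ we get $F'\le-\nu t^{-1}(F-Ct^{-\nu/2})$, that is, $(t^\nu F)'\le Ct^{\nu/2-1}$. Since $F\le CN^{1/2}$, this proves \eqref{massup}.

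Let $R=2^jLt^{1/a}$ with $j\ge0$. Cover $\{R\le|\xi|\le2R\}$ by a bounded number of balls of radius $\rho=R/32$ centred in this set. Rescale each of them by \eqref{scal}, with time $t$ and length $\rho$. The new datum has mass at most $CNt^{-1/(1-m)}\le1$ in $B_{16}$, and $\eta=c_1t\rho^{-a}\le C2^{-ja}L^{-a}$. Lemma \ref{unit}(a) and a sum over $j$ give \eqref{far}.

For \eqref{low}, rescale about the origin with time $t$ and length $R$. The new datum has mass $(tR^{-\kappa})^{-1/(1-m)}\int_{B_R}x\ge1$ in $B_1$. By Lemma \ref{unit}(b), $X\ge c(tR^{-2})^{1/(1-m)}$ on $[t/2,t]\times B_R$ outside an event of probability $C2^{-ja}L^{-a}$. Again we sum over $j$.
\end{proof}

\head{Proof of Theorem \ref{strong}(a).} We use \eqref{massup} at time $t/2$, the Markov property, and Corollary \ref{tight} for the covariance $Q_t$. They show that
\begin{equation}\label{holder}
\|\cR_tX(t)\|_{C^\gamma}\mbox{ is bounded in probability, uniformly for }t\ge2T_N,
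\end{equation}
with bounds independent of $N$. Together with \eqref{far} and \eqref{low}, this gives the two-sided estimate. For the upper estimate, the time from which it holds depends only on $N$.

Since $M^{1/2}$ is a supermartingale, \eqref{massup} yields $\PP(\sup_{s\ge t}M(s)>t^{\vp-\nu})\le Ct^{-\vp/2}$. By \eqref{low} with $L=t^\vp$, we have $\inf_{[t/2,t]}M\ge ct^{-\nu-\vp\kappa/(1-m)}$ outside an event of probability $Ct^{-a\vp}$. The Borel--Cantelli lemma along dyadic $t$ gives the almost sure exponent.\hfill$\square$

\medskip
The next lemma extends the bound \eqref{far} to all of $\rr^d$, with positive probability. It is essential that the constant $C_2$ does not change.

\begin{lemma}\label{kill}
For every sufficiently large $L$ there is $p(L)>0$ such that $\PP(X(t)\le C_2\Gamma_{t,L})\ge p(L)$ whenever $x\le N\Gamma$ and $t\ge4T_N$.
\end{lemma}

\begin{proof}
Let $Y(s)=\cR_tX(ts)$. In this proof $W,Q,q,M,O_R$ refer to the equation for $Y$. By \eqref{massup} and \eqref{out}, $\EE M(1/4)^{1/2}\le C$ and $\EE O_R(s)\le CR^{-\kappa/(1-m)}$ for $s\le1$. For $R,\lambda\ge1$ put
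$$V=\lambda\,q(R)^{-1}\one_{[1/4,1/2]}(s)\,Q*p_{R^2}.$$
Let $Y^V$ be the solution driven by $W-\int_0^\cdot V\,ds$, and let $M^V$ be its mass. By Theorem \ref{wp}, $Y^V\le Y$. By \eqref{Qlow}, $V\ge c\lambda$ on $[1/4,1/2]\times B_R$. So on $[1/4,1/2]$ the drift of $M^V$, which equals $-(V,Y^V)$, is at most $-c\lambda(M^V-O_R)$. Conditioning on time $1/4$ and using Jensen's inequality, we find
$$\EE M^V(1/2)^{1/2}\le Ce^{-c\lambda/8}+CR^{-\kappa/(2(1-m))}.$$
After time $1/2$, $Y^V$ solves \eqref{eq}. Given $A>0$, we can therefore choose $R$ and $\lambda$ so that $\PP(\sup_{s\ge1/2}M^V(s)>A)\le1/8$.

By Lemma \ref{smooth} on $[1/2,1]$, we then have $|Y^V(1)|_\infty\le CA^{2/\kappa}$ outside a further event of probability $CA^{a(1-m)/\kappa}$. Take $A$ so small that this probability is at most $1/8$ and $CA^{2/\kappa}\le C_2L^{-2/(1-m)}$. For large $L$, the event in \eqref{far} has probability at least $3/4$. Since $Y^V\le Y$, it follows that
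$$\PP\big(Y^V(1)\le C_2\cR_t\Gamma_{t,L}\big)\ge1/2 .$$
The squared Cameron--Martin norm of the shift is at most $\lambda^2/q(R)\le c_1\lambda^2R^a$. By Girsanov's theorem and the Cauchy--Schwarz inequality, the same event for $Y$ has probability at least $\frac14\exp(-c_1\lambda^2R^a)$.
\end{proof}

\begin{lemma}\label{sync}
Let $0\ne x\le\bar x=N\Gamma$. Then $t^\nu|X(t,\bar x)-X(t,x)|_1\to0$ in probability, uniformly over $\cQ$.
\end{lemma}

\begin{proof}
Fix $\vp>0$, and fix $\theta\ge2$ with $c_2\theta^{1/(1-m)}\ge C_2$. Put $g_s=C_2\Gamma_{s,L}$. By \eqref{shift} and \eqref{low}, we can choose $L$ large and then $s_*$ such that
\begin{equation}\label{above}
\PP\big(X(\theta s,x)\ge g_s\big)\ge1-\vp\quad\mbox{for }s\ge s_* .
\end{equation}
Choose $n$ with $(1-p(L))^n\le\vp$. Starting from $N_0=N$ and $t_0=0$, define inductively
$$s_i=\max\{s_*,4T_{N_{i-1}},t_{i-1}\},\qquad t_i=t_{i-1}+s_i,\qquad1\le i\le n .$$
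Here $N_i$ is chosen, by \eqref{far} and \eqref{holder}, so that $\PP(X(s_i,y)\le N_i\Gamma)\ge1-\vp/n$ for all $y\le N_{i-1}\Gamma$. Let $\iota$ be the first $i$ such that $X(t_i,\bar x)\le g_{s_i}$, with $\iota=\infty$ if there is none. By the Markov property and Lemma \ref{kill},
$$\PP(\iota>n)\le(1-p(L))^n+\vp\le2\vp .$$

Fix $t\ge t_n$. Put $f(r)=r/(1+r)$ and $\Phi(s,y)=\EE f(t^\nu|X(s,y)|_1)$. By comparison, $\Phi$ is nondecreasing in $y$. It is nonincreasing in $s$, because $f$ is concave and the mass is a martingale. The Markov property at time $t_\iota$ gives
$$\Phi(t,\bar x)\le2\vp+\max_{i\le n}\Phi(t-t_i,g_{s_i}).$$
On the other hand, $\theta s_i\ge t_i$. So, by \eqref{above} and the Markov property at time $\theta s_i$,
$$\Phi(t,x)\ge\Phi(t-t_i+\theta s_i,x)\ge\Phi(t-t_i,g_{s_i})-\vp .$$
Thus $\Phi(t,\bar x)-\Phi(t,x)\le3\vp$ for all $t\ge t_n$, and $t_n$ is independent of $Q\in\cQ$.

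Finally, $X(t,x)\le X(t,\bar x)$, and $f(r')-f(r)\ge(r'-r)(1+r')^{-2}$ for $r'\ge r\ge0$. By \eqref{massup}, $t^\nu|X(t,\bar x)|_1$ is bounded in probability. The lemma follows.
\end{proof}

\head{Proof of Theorem \ref{strong}(b).} Compare both solutions with $X(t,N\Gamma)$ for a large $N$. Lemma \ref{sync} gives the convergence in $L^1$, and interpolation with \eqref{holder} gives it in $L^\infty$.\hfill$\square$

\medskip
For part (c) we need continuity with respect to the covariance for one fixed datum. We take $x_*=U_1(1)$, which is comparable to $\Gamma$.

\begin{lemma}\label{cont}
Let $Q^n\in\cQ$ and $Q^n\to Q_\infty$ in $\mathcal D'$. Let $X_n$ be the solution with covariance $Q^n$ and datum $x_*$. For each $t>0$, $X_n(t)$ converges in law in $L^1$. The limit depends only on $m$, $t$ and $Q_\infty$.
\end{lemma}

\begin{proof}
{\it Coupling of the noises.} Let $\varrho=e^{-|\xi|^2}$, and let $\mathcal C_n$ be the covariance operator in $H^{-1}(\rr^d)$ associated with the kernel $\varrho(\xi)Q^n(\xi-\xi')\varrho(\xi')$. We allow $n=\infty$, with $Q^\infty=Q_\infty$. Then $\mathcal C_n\to\mathcal C_\infty$ weakly. Moreover,
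$${\rm Tr}\,\mathcal C_n=\int_0^\infty e^{-s}\big(Q^n,p_s\cdot(\varrho*\varrho)\big)\,ds\to{\rm Tr}\,\mathcal C_\infty,$$
because the integrands converge and are bounded by $Ce^{-s}s^{-a/2}$. For positive operators, these two facts imply convergence in trace norm \cite[Chapter 2]{Si}. Hence $\mathcal C_n^{1/2}\to\mathcal C_\infty^{1/2}$ in Hilbert--Schmidt norm \cite{PS}.

Take an orthonormal basis $(h_j)$ of $H^{-1}$, and put $e_j^n=\varrho^{-1}\mathcal C_n^{1/2}h_j$ and $W_n=\sum_je_j^n\beta_j$. This process has covariance $Q^n$. Let $G_\lambda=(\lambda-\Delta)^{-1}$, and give $H^{-1}$ the norm $\|w\|_\lambda^2=(w,G_\lambda w)$. By Young's inequality, for $n<\infty$,
\begin{equation}\label{HS}
\sum_j\|we_j^n\|_\lambda^2\le|w|_2^2\int_0^\infty e^{-\lambda s}(Q^n,p_s)\,ds\le C\lambda^{a/2-1}|w|_2^2 .
\end{equation}
For $w\in C_c^\infty$ we have
\begin{equation}\label{HSconv}
\sum_j\|w(e_j^n-e_j^\infty)\|_\lambda^2\to0 .
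\end{equation}
Consequently \eqref{HS} also holds for $n=\infty$, and both \eqref{HS} and \eqref{HSconv} extend to all $w\in L^2$.

{\it A nondegenerate equation.} For $\delta\in(0,1)$ define $b_\delta$ by $b_\delta(0)=0$ and $b_\delta'(r)=(m|r|^{m-1}\vee\delta)\wedge\delta^{-1}$. Consider
$$d\widehat X_n=\Delta b_\delta(\widehat X_n)\,dt+\widehat X_n\,dW_n,\qquad\widehat X_n(0)=x_*,$$
in the Gelfand triple $L^2\subset H^{-1}\subset(L^2)^*$. For $w=u-v$ and $b=b_\delta(u)-b_\delta(v)$,
$$2(\Delta b,G_\lambda w)=-2(b,w)+2\lambda(b,G_\lambda w)\le-\delta|w|_2^2+C_{\delta,\lambda}\|w\|_\lambda^2 .$$
Fix $\lambda$ so large that the constant in \eqref{HS} is at most $\delta/4$. The coefficients are then hemicontinuous, weakly monotone, coercive and of linear growth, uniformly in $n\le\infty$. So there is a unique variational solution \cite[Chapter 4]{LR}. It\^o's formula and Gronwall's lemma give
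\begin{equation}\label{hat}
\EE\|\widehat X_n(t)-\widehat X_\infty(t)\|_\lambda^2\le C_{\delta,t}\,\EE\int_0^t\sum_j\|\widehat X_\infty(e_j^n-e_j^\infty)\|_\lambda^2\,ds\to0 .
\end{equation}
For $n<\infty$ the noise is smooth. The usual $L^2$ and $L^1$ estimates for this uniformly parabolic equation then give $\widehat X_n\in L^2(0,t;H^1)$, $\widehat X_n\ge0$ and $\EE|\widehat X_n(s)|_1\le1$.

{\it Two-sided bounds.} We claim that, for fixed $t$ and $R$, the supremum of $X_n+X_n^{-1}$ over $[0,t]\times B_{2R}$ is bounded in probability, uniformly in $n$. On $[t_1,t]$ with $t_1>0$, this follows from Corollary \ref{tight} and from \eqref{low}, used at finitely many times with $L$ large.

To treat small times, extend $X_n$ by $U_1(1+s)$ for $-1/2\le s\le0$. The extension is locally bounded and solves \eqref{eq} with the noise switched off for $s<0$. The proofs of Lemma \ref{smooth} and Corollary \ref{tight} apply to it, with $f$ multiplied by $\one_{\{s>0\}}$. Thus $X_n\in C([0,\infty);C_0)$. Now use Lemma \ref{step} with $t_0=0$, $K=2|x_*|_\infty$ and $T=t_1$. For every $k\ge1$ and $\vp>0$, we get $|X_n(s)-U_1(1+s)|_\infty\le\vp$ on $[0,t_1]$ outside an event of probability $C_{k,\vp}t_1^{k(1-a/2)-d/2}$. Taking $\vp$ small, $k$ large and then $t_1$ small proves the claim.

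{\it Conclusion.} The function $b_\delta(r)-r^m$ is constant on an interval $J_\delta$, and $J_\delta\uparrow(0,\infty)$ as $\delta\to0$. Let $\tau$ be the first time at which $X_n$ leaves $J_\delta$ somewhere on $\overline{B_{2R}}$. Up to time $\tau$, the processes $X_n$ and $\widehat X_n$ solve the same equation in $B_{2R}$. Since $b_\delta'$ is Lipschitz, Kato's inequality \eqref{kato} holds for this pair, with $b_\delta$ in place of the $m$-th power. Also, $|b_\delta(u)-b_\delta(v)|\le|u-v|^m+\delta|u-v|$ for $u,v\ge0$. As in Lemma \ref{mass}, it follows that
$$\EE\big(|X_n-\widehat X_n|(t\wedge\tau),\psi_R\big)\le C(tR^{-\kappa})^{1/(1-m)}+C\delta tR^{-2}.$$
Choose $R$ large. Then choose $\delta$ so small that $\PP(\tau<t)$ is small for all $n$. By \eqref{hat}, $(X_n(t),\phi)$ is Cauchy in probability for every $\phi\in C_c^\infty$. The laws of $X_n(t)$ are tight in $L^1$, by Corollary \ref{tight} and \eqref{HP}. Hence $X_n(t)$ converges in $L^1$ in probability. Interlacing two sequences with the same limit $Q_\infty$ proves the last assertion.
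\end{proof}

\head{Proof of Theorem \ref{strong}(c).} Let $Y_s(t)=\cR_sX(st,x)$. This process has covariance $Q_s$, and $\cR_{st}X(st,x)=\cR_tY_s(t)$. Fix $\vp>0$. By (a), there is $\Lambda$ such that, for large $s$, both $x_*$ and $Y_s(1)$ lie between $\Lambda^{-1}\Gamma$ and $\Lambda\Gamma$ with probability at least $1-\vp$.

Apply Lemma \ref{sync} to these two bounds, and use comparison and the Markov property at time $1$. We obtain a time $t$, independent of $s$, with the following property. The Prokhorov distance in $L^1$ between the laws of $\cR_{1+t}Y_s(1+t)$ and $\cR_{1+t}X^{Q_s}(t,x_*)$ is at most $2\vp$, where $X^{Q_s}$ is the solution with covariance $Q_s$. By Lemma \ref{cont}, the second law converges as $s\to\infty$.

Since $\vp$ is arbitrary, the laws of $\cR_sX(s,x)$ are Cauchy as $s\to\infty$. The same $\Lambda$ and $t$ can be used for any two data and any two covariances with the limit $Q_\infty$. So the limit law depends only on $m$ and $Q_\infty$. By \eqref{holder}, the convergence also holds in $L^1\cap C_0$. The bounds on $Z/\Gamma$ follow from (a).

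Suppose finally that $|Z|_1$ equals a constant $A$, which is necessarily positive. Then the martingales $|Y_s(t)|_1$, $1\le t\le2$, converge in probability to $At^{-\nu}$ for each $t$. By \eqref{Qup} and Corollary \ref{tight}, their quadratic variations are Lipschitz in $t$, with constants bounded in probability. So these martingales are tight in $C[1,2]$, and the convergence is uniform in $t$. Stop them when their increment from time $1$ reaches $A$ in absolute value. The stopped increments at time $2$ are bounded, have mean zero, and converge to $A(2^{-\nu}-1)<0$. This contradiction completes the proof of Theorem \ref{strong}.\hfill$\square$

\section{Appendix}

We prove Theorem \ref{wp}. The results of Section 3 up to Corollary \ref{tight} are a priori estimates for strong solutions, so they may be used here.

\head{Approximation.} Put $\widehat W=W-\frac12Q(0)t$. Since $Q$ is smooth, all spatial derivatives of $\widehat W$ are a.s.\ locally H\"older continuous in $(t,\xi)$. For $0\le x\in C_c^\infty(B_n)$, consider the random equation, obtained as in \cite{BR},
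\begin{equation}\label{rpde}
\partial_ty=e^{-\widehat W}\Delta(e^{m\widehat W}y^m)\ \mbox{ in }(0,\infty)\times B_n,\qquad y(0)=x+\tfrac1n,\qquad y|_{\partial B_n}=\tfrac1n .
\end{equation}
On $[0,T]$, a solution of $\bar y'=C(\omega)\bar y^m$ is an upper barrier. On each interval $[t_i,t_{i+1}]$ of a sufficiently fine partition, the functions $c\,e^{-\widehat W(t_i)}(1+|\xi|^2)^{1/m}$ are subsolutions for all $c>0$. So the problem is a priori uniformly parabolic, and it has a unique positive classical solution $y_n$ \cite[Chapter V]{LSU}. The process $X_n=e^{\widehat W}y_n$ is adapted and solves \eqref{eq} in $B_n$.

The classical comparison principle shows that $X_n$ is nondecreasing in $x$. It also shows that $X_n^V\le X_n$, because $e^{-\widehat W}X_n^V$ is a subsolution of \eqref{rpde}.

For $R<n$, the function $K(1+t)^{1/(1-m)}(R^2-|\xi|^2)^{-2/(1-m)}$ is a supersolution on $[0,T]\times B_R$ if $K=K(\omega,R,T,|x|_\infty)$ is large. Thus $X_n$ is locally bounded, uniformly in $n$. Testing \eqref{rpde} with $y^m$ times the square of a cutoff function gives
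\begin{equation}\label{cacc}
\int_{\mathcal K}|\nabla X_n^m|^2\le C(\omega,\mathcal K,\mathcal K')\int_{\mathcal K'}(1+X_n^2)
\end{equation}
for compact sets $\mathcal K\Subset\mathcal K'\subset(0,\infty)\times B_n$.

\head{Local contraction.} Let $X'$ be a strong solution or another of the approximations, and assume that both $X'$ and $X_n$ are defined on $B_{2R}$. Put $w=X'-X_n$ and $b=(X')^m-X_n^m$. Let $j_\vp$ be smooth, convex, even approximations of $|\cdot|$ with $j_\vp''\le C\vp^{-1}\one_{[-\vp,\vp]}$. Apply It\^o's formula to $(j_\vp(w),\psi_R)$ on $[s,t]$, where $s>0$.

The It\^o correction is $O(\vp)$. On $\{|w|\le\vp\}$, both solutions are bounded away from zero for small $\vp$, and
$$\nabla b=m(X')^{m-1}\nabla w+m\big((X')^{m-1}-X_n^{m-1}\big)\nabla X_n .$$
Therefore
$$-j_\vp''(w)\nabla w\cdot\nabla b\le C(\omega)|\nabla w||\nabla X_n|\one_{\{0<|w|\le\vp\}},$$
and the right side tends to $0$ in $L^1_{\rm loc}$. In the limit we obtain Kato's inequality
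\begin{equation}\label{kato}
d(|w|,\psi_R)\le(|b|,\Delta\psi_R)\,dt+\sum_j(|w|e_j,\psi_R)\,d\beta_j .
\end{equation}
It extends to $s=0$ by continuity. Since $|b|\le|w|^m$, the proof of Lemma \ref{mass} yields
\begin{equation}\label{loc}
\PP\Big(\sup_{t\le T}(|w(t)|,\psi_R)>\vp\Big)\le\frac C\vp\Big((|w(0)|,\psi_R)+(TR^{-\kappa})^{1/(1-m)}\Big).
\end{equation}

\head{Existence.} Let $0\le x\in C_c^\infty$. Since $\kappa>0$, \eqref{loc} shows that $(X_n)$ is Cauchy in probability in $C([0,T];L^1_{\rm loc})$. The limit $X$ is locally bounded and satisfies \eqref{weakform} and \eqref{cacc}. The proof of \eqref{HP} applies to $\phi=\psi_{R'}-\psi_R$ with $R'\ge2R$. Letting $R'\to\infty$, we see that $\sup_{t\le T}\int_{|\xi|>2R}X(t)\to0$ as $R\to\infty$. Hence $X$ has continuous paths in $L^1$ and is a strong solution. Letting $n$, $R$ and $T$ tend to infinity in \eqref{loc}, in this order, gives \eqref{contr} for such data.

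For $x\in L^1_+$, take $0\le x_k\in C_c^\infty$ with $x_k\to x$ in $L^1$. By \eqref{contr}, the solutions converge in $L^1$, uniformly in time and in probability. By Corollary \ref{tight} and \eqref{cacc}, the limit is a strong solution. Inequality \eqref{contr} and the two comparison statements pass to the limit. If $x$ is bounded, we take $x_k\le|x|_\infty$, and the local upper barrier passes to the limit as well.

\head{Uniqueness.} Let $X'$ be any strong solution with datum $x$. Apply \eqref{loc} to $X'$ and to the approximations $X_n$ with datum $x_k$. Letting $n$, $R$ and $k$ tend to infinity, in this order, we get $X'=X(\cdot,x)$.

By construction, $X(\cdot,x)$ is a measurable nonanticipating function of $W$, so its law depends only on $x$ and $Q$. The same uniqueness argument, started at time $s$ and conditioned on $\cF_s$, identifies $X(s+\cdot)$ with the solution issued from $X(s)$ and driven by the increments of $W$ after $s$. This is the Markov property.\hfill$\square$

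\end{document}
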